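\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,amsfonts,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\les}{\lesssim}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\hom}{\mathrm{hom}}
\numberwithin{equation}{section}

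\title[A criterion for the pointwise two-scale expansion]{A necessary and sufficient condition for the pointwise two-scale expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the first-order two-scale expansion of a parabolic equation in divergence form holds pointwise, with a remainder $o(\eps)$ in $L^p(\Omega)$, $1\le p<\infty$. The coefficients are only assumed to be symmetric, uniformly elliptic, stationary and ergodic. The expansion holds if and only if there is a stationary corrector in $L^p$ and the averages of its flux at scale $r$ converge at rate $o(1/r)$. The same condition governs the elliptic equation. We also characterize every rate $\eps^\beta$ with $1<\beta<2$. For measurable coefficients with a finite range of dependence, the remainder is at most of order $\eps^{3/2}$ if $d=3$, $\eps^2|\log\eps|^{1/2}$ if $d=4$, and $\eps^2$ if $d\ge5$.
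\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}

Let $a$ be a stationary and ergodic field of symmetric, uniformly elliptic matrices on $\R^d$, and let $\bar A$ be its homogenized matrix. For $f\in C_c^\infty(\R^d)$, we compare the bounded solutions of
\begin{equation}\label{e:par}
\partial_tu_\eps=\nabla\cdot a(\tfrac x\eps)\nabla u_\eps,\qquad
\partial_tu_\hom=\nabla\cdot\bar A\nabla u_\hom,\qquad
u_\eps(0,\cdot)=u_\hom(0,\cdot)=f.
\end{equation}
Gu and Mourrat \cite[Theorem~2.1]{GM} proved that at each point $(t,x)$,
\begin{equation}\label{e:exp}
u_\eps(t,x)-u_\hom(t,x)=\eps\nabla u_\hom(t,x)\cdot\phi(x/\eps)+o(\eps)
\end{equation}
in $L^1(\Omega)$, where $\phi$ is the stationary corrector. They assume that $d\ge3$ and that $a$ is a $C^2$ field which depends locally on a Poisson point process.

The purpose of this paper is to find all the media for which \eqref{e:exp} is true. Let $q=a(\mathrm{Id}+\nabla\phi)-\bar A$ be the centered flux. For every $d\ge1$ and $1\le p<\infty$, we show that \eqref{e:exp} holds in $L^p(\Omega)$ \emph{if and only if} $\phi$ is a centered stationary corrector in $L^p(\Omega)$ and
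\begin{equation}\label{e:flux}
\Big\|\int_{\R^d}\chi(y)\,q(ry)\,dy\Big\|_{L^p(\Omega)}=o(1/r)\quad\text{as }r\to\infty,\qquad\text{for all }\chi\in C_c^\infty(\R^d).
\end{equation}
There is no assumption of mixing or of regularity.

\subsection{Context}

Qualitative stochastic homogenization is due to Kozlov \cite{Ko} and to Papanicolaou and Varadhan \cite{PV}. Optimal bounds on the first corrector are now known under a finite range of dependence \cite{AKM17,GO} and for correlated fields satisfying a functional inequality \cite{GNO}. They give the size of $u_\eps-u_\hom$, see \cite{AKM19}. The expansion \eqref{e:exp} asks for the next piece of information.

The closest results after \cite{GM} concern elliptic equations and correctors of higher order. Gu \cite{Gu} proved the analogue of \eqref{e:exp} in $L^2(\eps\Z^d\times\Omega)$ for i.i.d.\ conductances, and obtained further terms in high dimension. Bella, Fehrman, Fischer and Otto \cite{BFFO} derived higher-order error estimates from bounds on the second corrector. Duerinckx and Otto \cite{DO} carried the expansion to order $\eps^{d/2}$, up to a logarithm in even dimensions, for Gaussian models.

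All these works give sufficient conditions, and all rely on a functional inequality for the law of $a$. They also all construct a second-order corrector with stationary gradient. Our results go further in three respects.
\begin{enumerate}
\item The condition is necessary as well as sufficient, including in the $L^1$ setting of \cite{GM}. It lies strictly between two natural guesses. A bounded stationary corrector does not imply \eqref{e:exp}, and a square integrable stationary potential for $q$ is not needed.
\item The parabolic and elliptic expansions are equivalent. In \cite{GM} the second is deduced from the first, and the opposite deduction is described as apparently out of reach.
\item Every rate $\eps^\beta$ with $1<\beta<2$ is characterized in the same way. In dimension $3$ this gives the gain $\sqrt\eps$ suggested in \cite[Remark~2.3]{GM}, without logarithm, for all measurable coefficients with a finite range of dependence.
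\end{enumerate}

\subsection{The approach by harmonic coordinates}

The components of $\Phi(y)=y+\phi(y)$ are harmonic for $\nabla\cdot a\nabla$. In these coordinates the operator takes non-divergence form, with coefficients $\bar A+\psi$, where $\psi$ is the centered energy density of the corrector. This classical fact underlies the martingale method \cite{KV,GM}; see also \cite{OZ}. It reduces the problem to integrals of $\psi$ against the heat kernel of $\nabla\cdot a\nabla$.

We split these integrals into dyadic scales. At each scale we approximate the heat kernel by a smooth function of $\Phi$. Since $a$ is symmetric, the cost is \emph{quadratic} in the $H^{-1}$ norm of $\psi$. This square is in turn bounded \emph{linearly} by smooth averages of the flux, with summable weights on the smaller scales. No second corrector is needed. Weighted Caccioppoli inequalities let us avoid any loss of integrability, down to $p=1$. For the converse, we test the equation of the remainder against smooth functions of $\Phi$.

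\subsection{Other relevant work}

Several tools are adapted from earlier papers. Lemma~\ref{l:weak} is a parabolic version of an inner regularity estimate of Bella, Giunti and Otto \cite[Lemma~4]{BGO}. The first step of Lemma~\ref{l:H-1} is a variant of the multiscale Poincar\'e inequality of \cite{AKM16}. The use of a random minimal scale goes back to \cite{AS}. The spectral argument in Section~\ref{s:fr} is in the spirit of \cite{KV,Mo}.

\subsection{Organization and notation}

The results are stated in Section~\ref{s:main}. Section~\ref{s:det} contains the deterministic estimates, and Section~\ref{s:cor} bounds the random quantities that enter them. Sufficiency and necessity are proved in Sections~\ref{s:suf} and~\ref{s:nec}. Sections~\ref{s:fr} and~\ref{s:ex} treat two classes of coefficients.

The symbol $\les$ hides a deterministic constant. It may depend on the dimension, the ellipticity, and fixed exponents and test functions, and in moment bounds on the law of the fields. It never depends on $\eps$ or on a scale. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $B_\rho(z)$ for open balls, $B_\rho=B_\rho(0)$, and $\cD=\{1,2,4,\dots\}$. For a distribution $g$, we set
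\[
\|g\|_{-m,\rho}=\sup\{|\langle g,\chi\rangle|:\chi\in C_c^\infty(B_\rho),\ \|\chi\|_{C^m}\le1\},\qquad\|g\|_{-m}=\|g\|_{-m,1}.
\]
We fix an even function $\theta\in C_c^\infty(B_1)$ with integral $1$.

\section{Assumptions and main results}\label{s:main}

Let $d\ge1$, and let $(\tau_y)_{y\in\R^d}$ be a jointly measurable, measure-preserving and ergodic action on a probability space $(\Omega,\cF,\P)$. We identify a random variable $X$ with the field $X(y)=X(\tau_y\omega)$. The only assumption is that $a$ is a random symmetric matrix with
\[
\Lambda^{-1}|\xi|^2\le\xi\cdot a\xi\le\Lambda|\xi|^2\qquad(\xi\in\R^d).
\]
The factor $\frac12$ in the equations of \cite{GM} is absorbed into $a$.

For each $j$, there is a unique $E_j\in L^2(\Omega;\R^d)$ with mean $e_j$ whose realizations are curl-free and satisfy $\nabla\cdot aE_j=0$, see \cite{Ko,PV}. The matrix $\bar A$ is given by $\bar Ae_j=\E[aE_j]$. It is symmetric and obeys the same bounds as $a$. The random matrices
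\begin{equation}\label{e:qpsi}
q_{ij}=e_i\cdot aE_j-\bar A_{ij},\qquad\psi_{ij}=E_i\cdot aE_j-\bar A_{ij}
\end{equation}
are centered. A \emph{stationary corrector} is a random vector $\phi$ such that $e_j+\nabla\phi_j=E_j$ for all $j$. It need not exist. If it does, it is unique up to a constant, and we take its continuous version.

For $r>0$, we use the rescaled fields $a^r(y)=a(ry)$, $q^r(y)=q(ry)$, $\psi^r(y)=\psi(ry)$ and
\[
\phi^r(y)=r^{-1}\phi(ry),\qquad\Phi^r(y)=y+\phi^r(y).
\]
We also define a distribution $\tilde\psi^r$ by
\begin{equation}\label{e:tpsi}
\langle\tilde\psi^r,\chi\rangle=\int(\chi+\phi^r\cdot\nabla\chi)\,\psi^r .
\end{equation}
It is the energy density read in harmonic coordinates, to first order in $\phi^r$. We set $L^r=\nabla\cdot a^r\nabla$ and $\bar L=\nabla\cdot\bar A\nabla$, and omit the superscript when $r=1$.

Besides \eqref{e:par}, we consider the elliptic solutions $U_\eps=(1-L^{1/\eps})^{-1}f$ and $U_\hom=(1-\bar L)^{-1}f$. Given \emph{any} random vector $\phi$, the remainders are
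\begin{align*}
\cR_\eps(t,x)&=u_\eps(t,x)-u_\hom(t,x)-\eps\nabla u_\hom(t,x)\cdot\phi(x/\eps),\\
\tilde\cR_\eps(x)&=U_\eps(x)-U_\hom(x)-\eps\nabla U_\hom(x)\cdot\phi(x/\eps).
\end{align*}

\begin{thm}\label{t:main}
Let $1\le p<\infty$ and $\phi\in L^p(\Omega;\R^d)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\|\cR_\eps(t,x)\|_p=o(\eps)$ for all $f\in C_c^\infty(\R^d)$, $t>0$ and $x\in\R^d$.
\item[(ii)] $\|\tilde\cR_\eps(x)\|_p=o(\eps)$ for all $f\in C_c^\infty(\R^d)$ and $x\in\R^d$.
\item[(iii)] $\phi$ is a stationary corrector, $\E\phi=0$, and \eqref{e:flux} holds.
\end{enumerate}
\end{thm}

\begin{rem}
Suppose that $q_{ij}=\nabla\cdot\sigma_{ij}$, where $\sigma$ is stationary and $\int_{B_1}|\sigma|\in L^p$. Then $r\int\chi q^r_{ij}=-\int\nabla\chi\cdot\sigma_{ij}(r\,\cdot)$ tends to $0$ in $L^p$, by the ergodic theorem applied to $\theta*\sigma$. So \eqref{e:flux} holds. By \cite[Theorem~2]{GNO}, the expansion is therefore valid in every $L^p$ when $d\ge3$ and $a$ is a Lipschitz function of a Gaussian field with covariance $O(|y|^{-\kappa})$, $\kappa>2$. When $d=1$, the flux $q$ vanishes, and only the existence of $\phi$ matters.
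\end{rem}

Theorem~\ref{t:main} will be deduced from the case $\beta=1$ of the next result.

\begin{thm}\label{t:rate}
Let $1\le p<\infty$ and $\phi\in L^p(\Omega;\R^d)$. Let $\cO$ stand either for $o$, with $1\le\beta<2$, or for $O$, with $1<\beta<2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\|\cR_\eps(t,x)\|_p=\cO(\eps^\beta)$ for all $f\in C_c^\infty(\R^d)$, $t>0$ and $x\in\R^d$.
\item[(ii)] $\|\tilde\cR_\eps(x)\|_p=\cO(\eps^\beta)$ for all $f\in C_c^\infty(\R^d)$ and $x\in\R^d$.
\item[(iii)] $\phi$ is a stationary corrector, and for all $\chi\in C_c^\infty(\R^d)$, as $r\to\infty$,
\begin{align}
\P(|\phi|>r)^{1/p}&=\cO(r^{-\beta}),\label{e:a}\\
\big\|\textstyle\int\chi\phi^r\big\|_p&=\cO(r^{-\beta}),\label{e:b}\\
\big\|1\wedge|\langle\tilde\psi^r,\chi\rangle|\big\|_p&=\cO(r^{-\beta}).\label{e:c}
\end{align}
\end{enumerate}
If they hold and $p(2-\beta)>d$, then for every compact $K\subset(0,\infty)\times\R^d$ we have $\|\sup_K|\cR_\eps|\|_p=\cO(\eps^\beta)$. Moreover, $\sup_K|\cR_\eps|=o(\eps^{\beta'})$ almost surely for every $\beta'<\beta$.
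\end{thm}

By stationarity and a partition of unity, it suffices to check \eqref{e:flux}, \eqref{e:b} and \eqref{e:c} for $\chi\in C_c^\infty(B_1)$.

We say that $a$ has a finite range of dependence if its restrictions to any two sets are independent whenever their distance exceeds a fixed constant.

\begin{thm}\label{t:fr}
Let $d\ge3$, let $a$ have a finite range of dependence, and let $\phi$ be the centered stationary corrector. For all $f\in C_c^\infty(\R^d)$, $t>0$ and $x\in\R^d$, there is $C$ such that for $\eps\le\frac12$,
\[
\|\cR_\eps(t,x)\|_2\le C\begin{cases}\eps^{3/2}&\text{if }d=3,\\ \eps^2|\log\eps|^{1/2}&\text{if }d=4,\\ \eps^2&\text{if }d\ge5.\end{cases}
\]
All conclusions of Theorem~\ref{t:rate} hold with $\cO=O$ for every $p<\infty$, with $\beta=\frac32$ if $d=3$ and with any $\beta\in(1,2)$ if $d\ge4$. In particular, \eqref{e:exp} holds almost surely and locally uniformly in $(t,x)$.
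\end{thm}

\begin{rem}
By Theorem~\ref{t:rate}, the bound for $d=3$ can be improved to $o(\eps^{3/2})$ only if $r^{3/2}\int\chi\phi^r\to0$ for all $\chi$. This means that the Gaussian scaling limit of the corrector \cite{AKM17} vanishes. For $d\ge4$, the rates are those of the second-order term in the models of \cite{Gu,DO}. We do not prove lower bounds in that case, and we do not characterize the rates with $\beta\ge2$.
\end{rem}

\section{Estimates in harmonic coordinates}\label{s:det}

We use the Caccioppoli inequality and two other classical facts throughout. The first is the De Giorgi--Nash--Moser estimate \cite{HL}: for some $\alpha>0$ and each fixed $\rho$,
\begin{equation}\label{e:dgn}
\|V\|_{H^1(B_\rho)}+\|V\|_{C^\alpha(B_\rho)}\les\|V\|_{L^1(B_{\rho+1})}+\|LV\|_{L^\infty(B_{\rho+1})}.
\end{equation}
The second is that $P_s=e^{sL}$ has a symmetric kernel of mass one, which satisfies Aronson's bound \cite{Ar}
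\begin{equation}\label{e:aron}
0\le P(s,y,y')\le Cs^{-d/2}e^{-|y-y'|^2/(Cs)}.
\end{equation}
Both hold for $L^r$ with the same constants. We denote the heat kernel of $\bar L$ by $\Gamma_s$.

The rest of this section is deterministic. We consider $\Phi(y)=y+\phi(y)$ on $B_{20}$ only, and we assume that
\begin{equation}\label{e:H}
L\Phi=0\quad\text{and}\quad|\phi|\le1\qquad\text{in }B_{20}.
\end{equation}
We define $q,\psi,\tilde\psi$ by \eqref{e:qpsi} and \eqref{e:tpsi}, with $E_j=\nabla\Phi_j$. If $\chi$ is supported in $B_\rho$, then $\chi(\Phi)$ is supported in $B_{\rho+1}$. Since $L\Phi=0$, we have for smooth $F$ the weak identities
\begin{equation}\label{e:chain}
\psi_{ij}=q_{ij}+\nabla\cdot(\phi_i\,a\nabla\Phi_j),\qquad L\big(F(\Phi)\big)=(\bar A+\psi):\nabla^2F(\Phi).
\end{equation}
The two small quantities are
\[
\delta=\|\phi\|_{L^2(B_{20})},\qquad\cE=\delta+\|\psi\|_{H^{-1}(B_{10})}.
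\]

\begin{lem}\label{l:cacc}
For $h\in H_0^1(B_{19})$ and each fixed $s\ge0$,
\begin{align}
\int h^2|\nabla\Phi|^2&\les\int|\nabla h|^2,\label{e:c1}\\
\int_{B_{19}}|\phi|^s|\nabla\Phi|^2&\les\int_{B_{20}}|\phi|^s,\label{e:c2}\\
\int|h|\,|\nabla\Phi|^2&\les\int|h|+\delta\|\nabla h\|_{L^2}.\label{e:c3}
\end{align}
\end{lem}

\begin{proof}
By Fatou's lemma we may assume $h\in C_c^\infty(B_{19})$. Testing $L\Phi_j=0$ with $h^2\Phi_j$ gives \eqref{e:c1}, because $\Phi$ is bounded.

Let $\eta$ be a cutoff between $B_{19}$ and $B_{20}$. Test $L\Phi_j=0$ with $\eta^2|\phi|^s\phi_j$ and sum over $j$. The Jacobian matrix of $\xi\mapsto|\xi|^s\xi$ is symmetric, with eigenvalues between $|\xi|^s$ and $(1+s)|\xi|^s$. Using $|\phi|\le1$, we get
\[
\int\eta^2|\phi|^s|\nabla\phi|^2\les\int\eta|\phi|^s(1+|\nabla\phi|),
\]
and \eqref{e:c2} follows from Young's inequality.

Finally, $\nabla\Phi_j\cdot a\nabla\Phi_j\le a_{jj}+2\nabla\phi_j\cdot a\nabla\Phi_j$. By \eqref{e:c2} with $s=2$,
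\[
\int|h|\,\nabla\phi_j\cdot a\nabla\Phi_j=-\int\phi_j\,\nabla|h|\cdot a\nabla\Phi_j\les\delta\|\nabla h\|_{L^2}.
\]
This proves \eqref{e:c3}.
\end{proof}

As $|\psi|\les1+|\nabla\Phi|^2$, the lemma shows that $\cE\les1$ and that \eqref{e:chain} can be tested with any function in $H_0^1(B_{19})$. By \eqref{e:c1}, multiplication by $F(\Phi)$ is bounded on $H_0^1$. Hence
\begin{equation}\label{e:mult}
\Big|\int h\,F(\Phi)\,\psi\Big|\les\cE\,\|F\|_{C^1}\|\nabla h\|_{L^2}\qquad(h\in H_0^1(B_{10})).
\end{equation}
Taylor's formula and \eqref{e:c2} also give
\begin{equation}\label{e:lin}
\Big|\int\chi(\Phi)\psi-\langle\tilde\psi,\chi\rangle\Big|\les\delta^2\|\chi\|_{C^2}\qquad(\chi\in C_c^\infty(B_1)).
\end{equation}

\begin{lem}\label{l:H-1}
With $\theta_j=2^{jd}\theta(2^j\cdot)$,
\[
\cE^2\les\delta^2+\sum_{j\ge0}4^{-j}\int_{B_{11}}1\wedge|\theta_j*q|^2 .
\]
\end{lem}

\begin{proof}
By \eqref{e:chain} and \eqref{e:c2}, $\|\psi-q\|_{H^{-1}(B_{10})}\les\delta$. For $h\in C_c^\infty(B_{10})$,
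\[
\int hq=\int(\theta_0*h)(\theta_0*q)+\sum_{j\ge0}\int\big((\theta_{j+1}-\theta_j)*h\big)\big((\theta_{j+1}+\theta_j)*q\big).
\]
The Fourier transform satisfies $|\hat\theta(\xi/2)-\hat\theta(\xi)|\les1\wedge|\xi|^2$. Plancherel's theorem thus gives $\sum_j4^j\|(\theta_{j+1}-\theta_j)*h\|_{L^2}^2\les\|\nabla h\|_{L^2}^2$, and so
\begin{equation}\label{e:ms}
\|q\|_{H^{-1}(B_{10})}^2\les\sum_{j\ge0}4^{-j}\int_{B_{11}}|\theta_j*q|^2 .
\end{equation}
Let $x\in B_{11}$ and $\rho=2^{-j}$. We apply the Caccioppoli inequality, and then the Poincar\'e inequality to the functions $\operatorname{sgn}(\phi_i)(|\phi_i|-\rho)_+$, which are within $\rho$ of $\phi_i$:
\[
|\theta_j*q(x)|^2\les1+\rho^{-2}\inf_c\fint_{B_{2\rho}(x)}|\phi-c|^2\les1+\fint_{B_{2\rho}(x)}|\nabla\phi|^2\one_{|\phi|>\rho}.
\]
For nonnegative numbers, $X\les1+Y$ implies $X\les(1\wedge X)+Y$. We can therefore insert the truncation in \eqref{e:ms}, at the cost of
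\[
\sum_{j\ge0}4^{-j}\int_{B_{13}}|\nabla\phi|^2\one_{|\phi|>2^{-j}}\les\int_{B_{13}}|\phi|^2|\nabla\phi|^2\les\delta^2.\qedhere
\]
\end{proof}

We next approximate an arbitrary solution, with an error that is linear in $\cE$.

\begin{lem}\label{l:approx}
Let $\partial_sv=Lv$ and $|v|\le1$ in $(\frac18,4]\times B_{20}$. There is a smooth function $\bar v$ on $[\frac12,4]\times B_6$, with $\|\bar v\|_{C^k}\les1$ for each $k$, such that $w=v-\bar v(s,\Phi)$ satisfies
\[
\sup_{1\le s\le4}\|w(s)\|_{L^2(B_3)}+\|\nabla w\|_{L^2((1,4)\times B_3)}\les\cE .
\]
\end{lem}

\begin{proof}
Let $\zeta$ be smooth with $\zeta(s,\cdot)\in C_c^\infty(B_8)$. By \eqref{e:chain} and the symmetry of $a$,
\begin{equation}\label{e:test}
\frac d{ds}\int v\,\zeta(s,\Phi)=\int v\,(\partial_s\zeta+\bar L\zeta)(s,\Phi)+\int v\,\psi:\nabla^2\zeta(s,\Phi).
\end{equation}
By \eqref{e:mult}, the last term is $\les\cE\|\zeta(s)\|_{C^3}\|v(s)\|_{H^1(B_{10})}$ in absolute value. The Caccioppoli inequality gives $\int_{1/4}^4\|v(s)\|_{H^1(B_{10})}\,ds\les1$.

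Fix $\eta\in C_c^\infty(B_8)$ with $\eta=1$ on $B_7$, and put $\mathcal Kg=\bar L(\eta g)-\eta\bar Lg$. Define
\begin{align*}
\bar v(t,x)={}&\int v(\tfrac14,y)\,\big[\eta\,\Gamma_{t-1/4}(\cdot-x)\big](\Phi(y))\,dy\\
&+\int_{1/4}^t\int v(s,y)\,\big[\mathcal K\Gamma_{t-s}(\cdot-x)\big](\Phi(y))\,dy\,ds.
\end{align*}
The coefficients of $\mathcal K$ vanish on $B_7$. So on $[\frac12,4]\times B_6$, the function $\bar v$ solves $\partial_t\bar v=\bar L\bar v$ and obeys the stated bounds.

Let $t\in[\frac12,4]$ and $\chi\in C_c^\infty(B_4)$. Integrating \eqref{e:test} over $[\frac14,t]$ with $\zeta(s)=\eta\,(\Gamma_{t-s}*\chi)$, we find
\[
\Big|\int v(t)\chi(\Phi)-\int\bar v(t)\chi\Big|\les\cE\|\chi\|_{C^3}.
\]
Replacing $\chi(\Phi)$ by $\chi$, and $\bar v(t)$ by $\bar v(t,\Phi)$, costs $C\delta\|\chi\|_{C^1}$. Thus $\|w(t)\|_{-3,4}\les\cE$. On the other hand, $(\partial_s-L)w=\psi:\nabla^2\bar v(s,\Phi)$ in $B_4$. By \eqref{e:mult}, the right side has norm $\les\cE$ in $H^{-1}(B_4)$. Lemma~\ref{l:weak} gives the conclusion.
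\end{proof}

The next two propositions are the local forms of sufficiency and of necessity.

\begin{prop}\label{p:loc}
Let $v$ be as in Lemma~\ref{l:approx} and $m\ge2$. Let $G_s\in C_c^\infty(B_1)$ depend measurably on $s\in[1,4]$, with $\|G_s\|_{C^m}\le1$. Then
\begin{equation}\label{e:loc1}
\int_1^4\Big|\int v(s)\,G_s(\Phi)\,\psi\Big|\,ds\les\|\tilde\psi\|_{-m}+\cE^2.
\end{equation}
Moreover, for every $s\in[1,4]$ and $g\in L^2(B_1)$,
\begin{equation}\label{e:loc2}
\Big|\int v(s)\,G_s\,g\Big|\les\|g\|_{-m}+\cE\|g\|_{L^2(B_1)}.
\end{equation}
\end{prop}

\begin{proof}
Write $v=\bar v(s,\Phi)+w$. In \eqref{e:loc1}, the first part is bounded by \eqref{e:lin} with $\chi=\bar v(s)G_s$. By \eqref{e:mult}, the second part contributes at most $C\cE\int_1^4\|w(s)\|_{H^1(B_3)}\,ds\les\cE^2$. For \eqref{e:loc2}, note that $\|v(s)-\bar v(s)\|_{L^2(B_1)}\les\cE$.
\end{proof}

\begin{prop}\label{p:conv}
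Let $I$ be a bounded open interval. Suppose that $\partial_tv=Lv$ in $I\times B_3$ and $\partial_t\bar v=\bar L\bar v$ in $I\times B_4$, with $|v|,|\bar v|,|\nabla^2\bar v|\le C_0$. Let $w=v-\bar v(t,\Phi)$ and $\zeta\in C_c^\infty(I\times B_1)$. Then
\[
\Big|\iint\zeta(t,\Phi)\,\nabla^2\bar v(t,\Phi):\psi\Big|\les\iint_{I\times B_3}|w|+\delta^2,
\]
with a constant depending only on $d,\Lambda,C_0,I,\zeta$.
\end{prop}

\begin{proof}
Take $\eta\in C_c^\infty(I\times B_3)$, equal to $1$ on $B_2$ at all times at which $\zeta$ is supported. Set
\[
J=\iint\eta^2|w|(1+|\nabla\Phi|^2)<\infty,\qquad W=\iint_{I\times B_3}|w| .
\]
We have $(\partial_t-L)w=\psi:\nabla^2\bar v(t,\Phi)$. Testing with $\zeta(t,\Phi)$ and using \eqref{e:chain}, we see that the integral in the statement equals
\[
-\iint w\,\big[\partial_t\zeta(t,\Phi)+(\bar A+\psi):\nabla^2\zeta(t,\Phi)\big].
\]
Its absolute value is $\les J$. Testing with $\eta^2w$ instead, and recalling that $w$ is bounded, gives $\iint|\nabla(\eta^2w)|^2\les J+W$. Now \eqref{e:c3} with $h=\eta^2w$ yields $J\les W+\delta(J+W)^{1/2}$. Hence $J\les W+\delta^2$.
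\end{proof}

\section{Properties of the corrector and of its averages}\label{s:cor}

In Sections~\ref{s:cor}--\ref{s:nec}, we fix $p$, $\beta$ and $\cO$ as in Theorem~\ref{t:rate}. A family $(X_r)$ of random variables is called \emph{negligible} if $\|X_r\|_p=\cO(r^{-\beta})$. For families indexed by $\eps$, we take $r=1/\eps$. If a function $h\ge0$ is bounded, $h(r)=\cO(r^{-\beta})$ and $\kappa>\beta$, then comparison with geometric series gives
\begin{equation}\label{e:sum}
\sum_{j\ge0}2^{-\kappa j}h(2^{-j}r)+\sum_{\rho\in\cD}\Big(1\wedge\frac\rho r\Big)^\kappa h(\rho)=\cO(r^{-\beta}).
\end{equation}

In this section and the next, $\phi\in L^p$ is a stationary corrector. We set
\[
\cG_r=\Big\{\sup_{B_{20}}|\phi^r|\le1\Big\},\qquad H_r=\int_{B_{22}}|\phi^r|\wedge|\phi^r|^2 .
\]
On the event $\cG_r$, Section~\ref{s:det} applies to $(a^r,\Phi^r)$. We write $\delta_r,\cE_r$ for the corresponding quantities.

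\begin{lem}\label{l:bad}
We have
\begin{equation}\label{e:bad}
\one_{\cG_r}\delta_r^2+\one_{\cG_r^c}\Big(1+\sup_{B_{20}}|\phi^r|+\|\nabla\Phi^r\|_{L^2(B_{20})}\Big)\les H_r.
\end{equation}
If \eqref{e:a} holds, then $|\phi/r|\wedge|\phi/r|^2$ and $H_r$ are negligible.
\end{lem}

\begin{proof}
The bound on $\delta_r$ is clear. By \eqref{e:dgn}, the $H^1$ and $C^\alpha$ norms of $\Phi^r$ on $B_{21}$ are $\les1+H_r$. If $H_r\le1$ and $\cG_r$ fails, then $|\phi^r|>\frac12$ on a ball of fixed radius. So $H_r$ is bounded below on $\cG_r^c$, and \eqref{e:bad} follows.

If $\beta=1$, then $|\phi|(1\wedge|\phi/r|)\to0$ in $L^p$ by dominated convergence. If $1<\beta<2$, we take norms in
\[
|\phi/r|\wedge|\phi/r|^2\les\sum_{j\in\Z}(2^j\wedge4^j)\one_{|\phi|>2^jr}
\]
and use \eqref{e:a}. The claim for $H_r$ follows by stationarity.
\end{proof}

Let $Z_{ij}=\psi_{ij}\phi-\phi_i\,aE_j$, so that $|Z|\les|\phi|(1+|\nabla\Phi|^2)$. By \eqref{e:chain},
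\begin{equation}\label{e:Z}
\langle\tilde\psi^r_{ij},\chi\rangle=\int\chi q^r_{ij}+\frac1r\int\nabla\chi(y)\cdot Z_{ij}(ry)\,dy.
\end{equation}
For an integer $m\ge2$ and $r>0$, define
\[
N_r=\one_{\cG_r^c}+\one_{\cG_r}\big(\|\tilde\psi^r\|_{-m}+\cE_r^2\big),\qquad N_r'=N_r+\one_{\cG_r}\|\phi^r\|_{-m}.
\]
These random variables are bounded by a deterministic constant.

\begin{prop}\label{p:N}
If \eqref{e:a} and \eqref{e:c} hold, then $N_r$ is negligible for $m$ large enough. If \eqref{e:b} also holds, the same is true of $N_r'$.
\end{prop}

\begin{proof}
The weak norms are handled by Lemma~\ref{l:BS}, applied to $r^\beta\one_{\cG_r}\tilde\psi^r$ and $r^\beta\one_{\cG_r}\phi^r$. The event $\cG_r^c$ is handled by Lemma~\ref{l:bad}. Lemma~\ref{l:H-1} and stationarity give
\begin{equation}\label{e:E2}
\|\one_{\cG_r}\cE_r^2\|_p\les\|H_r\|_p+\sum_{j\ge0}4^{-j}\Big\|1\wedge\Big|\int\theta\,q^{2^{-j}r}\Big|^2\Big\|_p .
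\end{equation}
On $\cG_\rho$, \eqref{e:Z} and \eqref{e:c2} show that $|\int\theta q^\rho-\langle\tilde\psi^\rho,\theta\rangle|\les\delta_\rho$. Together with \eqref{e:bad}, this gives
\[
1\wedge\Big|\int\theta q^\rho\Big|^2\les\big(1\wedge|\langle\tilde\psi^\rho,\theta\rangle|\big)+H_\rho.
\]
The right side is negligible, and we conclude by \eqref{e:sum}.
\end{proof}

The following proposition reduces Theorem~\ref{t:main} to Theorem~\ref{t:rate}.

\begin{prop}\label{p:one}
Let $\beta=1$ and $\cO=o$. Then \eqref{e:a} holds, \eqref{e:b} is equivalent to $\E\phi=0$, and \eqref{e:c} is equivalent to \eqref{e:flux}.
\end{prop}

\begin{proof}
The first claim holds because $\phi\in L^p$. The second holds because $r\int\chi\phi^r\to\E\phi\int\chi$ in $L^p$. For the third, let $\chi\in C_c^\infty(B_1)$. By Lemma~\ref{l:bad}, we can restrict both conditions to $\cG_r$, where $\langle\tilde\psi^r,\chi\rangle$ is bounded. In view of \eqref{e:Z}, it suffices to prove that
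\begin{equation}\label{e:Zto0}
\one_{\cG_r}\int\nabla\chi\cdot Z(r\,\cdot)\to0\qquad\text{in }L^p.
\end{equation}
On $\cG_r$, \eqref{e:c2} gives $\fint_{B_{19r}}|\phi|^p|\nabla\Phi|^2\les\fint_{B_{20r}}|\phi|^p$. Since $\P(\cG_r)\to1$, the ergodic theorem for nonnegative fields implies
\begin{equation}\label{e:wm}
\E\big[|\phi|^p(1+|\nabla\Phi|^2)\big]<\infty.
\end{equation}
Split $Z=Z\one_{|\phi|\le n}+Z\one_{|\phi|>n}$. The contribution of the first part to \eqref{e:Zto0} is bounded by $Cn$. It tends to $0$ in probability, by the ergodic theorem and because $\int\nabla\chi=0$. For the second part, we use H\"older's inequality for the measure $(1+|\nabla\Phi^r|^2)\,dy$ on $B_1$, whose mass is bounded on $\cG_r$. The $p$-th moment of its contribution is thus $\les\E[|\phi|^p\one_{|\phi|>n}(1+|\nabla\Phi|^2)]$. By \eqref{e:wm}, this tends to $0$ as $n\to\infty$.
\end{proof}

\section{An analysis of the remainder}\label{s:suf}

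We now prove that (iii) implies the other assertions of Theorem~\ref{t:rate}.

Every point of $\R^d$ is within distance $\frac12$ of the lattice $\bL=d^{-1/2}\Z^d$. Fix a nonnegative $\vartheta\in C_c^\infty(B_1)$ with $\sum_{z\in\bL}\vartheta(\cdot-z)=1$. We call $z\in\bL$ \emph{good at scale $r$} if $|\phi^r|\le1$ on $B_{20}(z)$, that is, if $\tau_{rz}\omega\in\cG_r$. Otherwise $z$ is \emph{bad}, and $N_r(rz)=1$. For $y_0\in\R^d$, let
\[
M_r(y_0)=\sum_{z\in\bL}e^{-|z-y_0/r|}N_r(rz),\qquad\Sigma_\eps(y_0)=\eps^2+\sum_{r\in\cD}(1\wedge\eps r)^2M_r(y_0).
\]
Define $M_r'$ in the same way from $N_r'$. By stationarity and \eqref{e:sum}, if $N_r$ is negligible, then so are $M_r(y_0)$ and $\Sigma_\eps(y_0)$, uniformly in $y_0$.

Let $r_*=r_*(y_0)$ be the smallest $r\in\cD$ such that, for all $\rho\in\cD$ with $\rho\ge r$, every $z\in\bL$ with $|z-y_0/\rho|\le\frac12$ is good at scale $\rho$. It is almost surely finite, because $\P(\cG_r^c)\les\E H_r\les1/r$. For such $\rho$ we have $|\phi|\le\rho$ on $B_{19\rho}(y_0)$. Also, $\one_{r_*=2r}\les M_r(y_0)$ for $r\in\cD$. Consequently,
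\begin{equation}\label{e:rstar}
|\phi(y)|\le r_*+|y-y_0|\quad(y\in\R^d),\qquad(1\wedge\eps r_*)^2\les\Sigma_\eps(y_0).
\end{equation}

If $F$ is smooth with polynomially growing derivatives, then for $s>0$,
\begin{equation}\label{e:ito}
\frac d{ds}P_s[F(s,\Phi)](y_0)=P_s\big[(\partial_sF+\bar LF)(s,\Phi)+\psi:\nabla^2F(s,\Phi)\big](y_0).
\end{equation}
To see this, test the equation of $P(s,y_0,\cdot)$ with $F(s,\Phi)$ times a cutoff, and use \eqref{e:chain}. The cutoff is removed by \eqref{e:aron}, \eqref{e:rstar} and the Caccioppoli inequality. The function being differentiated is continuous at $s=0$. In particular, $P_s\Phi=\Phi$.

\begin{lem}\label{l:scale}
Let $r\in\cD$ with $r\ge r_*(y_0)$. Let $G_s$ be smooth matrix-valued functions on $\R^d$, measurable in $s\in[1,4]$, with $|\nabla^kG_s(y)|\le1+|y-y_0/r|$ for $0\le k\le m$. Then
\[
\int_1^4\big|P_{r^2s}[G_s(\Phi/r):\psi](y_0)\big|\,ds\les M_r(y_0).
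\]
\end{lem}

\begin{proof}
The function $v(s,y)=r^dP(r^2s,y_0,ry)$ solves $\partial_sv=L^rv$. For $s\in[\frac18,4]$, it satisfies $|v(s,y)|\les e^{-c|y-y_0/r|^2}$. The quantity inside the absolute value is $\int v(s)G_s(\Phi^r):\psi^r$. We insert in it the decomposition
\[
1=\sum_{z\text{ good}}\one_{B_{20}(z)}\,\vartheta(\Phi^r-z)+\varrho,\qquad0\le\varrho\le1.
\]
By \eqref{e:loc1}, translated to $z$, a good point contributes at most $Ce^{-|z-y_0/r|}N_r(rz)$.

If all lattice points in $B_2(y)$ are good, then $|\phi^r(y)|\le1$, and so $\varrho(y)=0$. Thus $\varrho$ vanishes outside the balls $B_2(z)$ with $z$ bad. By \eqref{e:rstar} and the Caccioppoli inequality,
\[
\int_{B_2(z)}|G_s(\Phi^r)|\,|\psi^r|\les(1+|z-y_0/r|)^3.
\]
A bad point therefore contributes at most $Ce^{-|z-y_0/r|}$, which is the required bound.
\end{proof}

\begin{prop}\label{p:path}
Let $f\in C_c^\infty(\R^d)$, $y_0=x/\eps$ and $T=t/\eps^2$. Let $\rho\in2^\Z$ satisfy $\rho^2\le T<4\rho^2$. Then, with constants independent of $(t,x)$,
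\begin{align}
\big|P_T[f(\eps\Phi)](y_0)-u_\hom(t,\eps\Phi(y_0))\big|&\les(1+t)^m\,\Sigma_\eps(y_0),\label{e:path1}\\
\big|P_T[f(\eps\Phi)](y_0)-u_\eps(t,x)\big|&\les(1+t)^mM_\rho'(y_0).\label{e:path2}
\end{align}
\end{prop}

\begin{proof}
For $0\le s\le T$, set $\Theta(s)=P_s[u_\hom(t-\eps^2s,\eps\Phi)](y_0)$. The left side of \eqref{e:path1} is $|\Theta(T)-\Theta(0)|$. Taylor's formula at $(t,x)$ gives
\[
u_\hom(t-\eps^2s,\eps\Phi)=u_\hom(t,x)+\eps\nabla u_\hom(t,x)\cdot(\Phi-y_0)+O\big(\eps^2(s+|\Phi-y_0|^2)\big).
\]
The affine part is preserved by $P_s$. Since $\Theta$ is bounded, \eqref{e:aron} and \eqref{e:rstar} yield
\begin{equation}\label{e:small}
|\Theta(r_*^2\wedge T)-\Theta(0)|\les(1\wedge\eps r_*)^2\les\Sigma_\eps(y_0).
\end{equation}
For later times we use \eqref{e:ito}, which reads
\begin{equation}\label{e:dTheta}
\Theta'(s)=\eps^2P_s\big[\psi:\nabla^2u_\hom(t-\eps^2s,\eps\Phi)\big](y_0).
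\end{equation}
Let $r\in\cD$ with $r_*\le r\le\sqrt T$. Set $G_s(y)=\nabla^2u_\hom(t-\eps^2r^2s,\eps ry)$ if $r^2s\le T$, and $G_s=0$ otherwise. As $\eps r\le\sqrt t$, we have $\|G_s\|_{C^m}\les(1+t)^{m/2}$. Lemma~\ref{l:scale} then gives
\[
\int_{r^2}^{4r^2\wedge T}|\Theta'|\les(1+t)^{m/2}(\eps r)^2M_r(y_0)\les(1+t)^m(1\wedge\eps r)^2M_r(y_0).
\]
Summing over $r$ proves \eqref{e:path1}.

Let $v$ be the kernel from the proof of Lemma~\ref{l:scale}, at scale $\rho$. The difference in \eqref{e:path2} is
\[
\sum_{z\in\bL}\int v(T/\rho^2,y)\,\vartheta(y-z)\big[f(\eps\rho\,\Phi^\rho(y))-f(\eps\rho y)\big]\,dy.
\]
If $z$ is bad, we only use that $f$ is bounded. If $z$ is good, the bracket equals $\eps\rho\nabla f(\eps\rho y)\cdot\phi^\rho+O(t|\phi^\rho|^2)$, and we apply \eqref{e:loc2} with $g=\phi^\rho$. In both cases the term is $\les(1+t)^me^{-|z-y_0/\rho|}N_\rho'(\rho z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}, sufficiency]
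Assume (iii), and choose $m$ as in Proposition~\ref{p:N}. Proposition~\ref{p:path} and Taylor's formula give
\begin{equation}\label{e:path}
|\cR_\eps(t,x)|\les(1+t)^m\big(\Sigma_\eps(y_0)+M_\rho'(y_0)\big)+\big(|\eps\phi(y_0)|\wedge|\eps\phi(y_0)|^2\big).
\end{equation}
Each term is negligible, which proves (i). Since $\|N_\rho'\|_p\les\rho^{-\beta}$ for all $\rho>0$, we also have $\eps^{-\beta}\|\cR_\eps(t,x)\|_p\les(1+t)^m(1+t^{-\beta/2})$ for $\eps\le1$. Now $\tilde\cR_\eps(x)=\int_0^\infty e^{-t}\cR_\eps(t,x)\,dt$, so (ii) follows by dominated convergence.

Suppose finally that $p(2-\beta)>d$. For $R\in\cD$, we take the supremum of \eqref{e:path} over $(t,x)\in K$ and $\frac1{2R}\le\eps\le\frac1R$. Then $|y_0|\le CR$, and $\rho$ is comparable to $R$. Because $M_r(y)\le e^{|y-y'|/r}M_r(y')$, a covering argument gives
\[
\Big\|\sup_{|y_0|\le CR}M_r(y_0)\Big\|_p\les(1+R/r)^{d/p}\|N_r\|_p,
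\]
and similarly for $M_r'$. The suprema of $\Sigma_\eps$ and $M_\rho'$ are thus negligible, by \eqref{e:sum} with $\kappa=2-d/p$.

The last term of \eqref{e:path} is at most $(1\wedge\eps r_*)^2+|\eps\phi(y_0)|\one_{|\eps\phi(y_0)|>1}$. By \eqref{e:rstar} and \eqref{e:bad}, this is $\les\Sigma_\eps(y_0)+\sum_{z\in\bL,\,|z|\le C+1}H_R(Rz)$. The whole supremum is therefore $\cO(R^{-\beta})$ in $L^p$. The almost sure statement follows from the Borel--Cantelli lemma.
\end{proof}

\section{An analysis of the converse}\label{s:nec}

We assume (i) or (ii) in Theorem~\ref{t:rate} and prove (iii). At this point $\phi$ is only an element of $L^p(\Omega;\R^d)$. We put $r=1/\eps$, and
\[
(S,\bar S)=(e^{L^r},e^{\bar L})\ \text{ under (i)},\qquad(S,\bar S)=\big((1-L^r)^{-1},(1-\bar L)^{-1}\big)\ \text{ under (ii)}.
\]
The operator $S$ has a symmetric kernel and is a contraction of $L^\infty$. For $g\in C_c^\infty$, \eqref{e:aron} gives $|Sg(y)|\les e^{-c|y|}$.

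The hypothesis is automatically locally uniform in $x$. Indeed, the remainder at $x$ for the datum $f$ has the same law as the remainder at $0$ for $f(x+\cdot)$. For $x$ in a compact set, these translates form a compact subset of a Fr\'echet space of test functions. On that space, the linear maps $f\mapsto\eps^{-\beta}\cR_\eps(t,0)\in L^p$, $\eps\le1$, are equicontinuous by the Banach--Steinhaus theorem. The same argument applies to $\tilde\cR_\eps$.

\begin{lem}
The vector $\phi$ is a stationary corrector, and \eqref{e:a} holds.
\end{lem}

\begin{proof}
Choose $f$ with $\nabla\bar Sf(0)=e_j$. This is possible, since truncations of linear functions show that $f\mapsto\nabla\bar Sf(0)$ has dense range. Let
\[
V_\eps(y)=\eps^{-1}\big(Sf(\eps y)-\bar Sf(0)\big).
\]
The remainder is $o(\eps)$, locally uniformly in $x$. So $V_\eps\to y_j+\phi_j(y)$ in $L^1(\Omega\times B_n)$ for every $n$. Moreover, $LV_\eps=\eps(L^rSf)(\eps\,\cdot)=O(\eps)$ in $L^\infty$. Under (ii), this holds because $L^rSf=Sf-f$. Under (i), it holds because $L^re^{L^r/2}$ is bounded on $L^2$, and $e^{L^r/2}$ maps $L^2$ to $L^\infty$, uniformly in $r$. Passing to an almost surely convergent subsequence and using \eqref{e:dgn}, we get $\Phi_j\in H^1_{\mathrm{loc}}$ and $L\Phi_j=0$.

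After rescaling, \eqref{e:dgn} gives $\fint_{B_n}|\nabla\Phi|^2\les1+(n^{-1}\fint_{B_{2n}}|\phi|)^2$. By the ergodic theorem, $\nabla\Phi\in L^2(\Omega)$. Since $\phi$ is integrable, $\E\nabla\phi_j=-\E\int\phi_j\nabla\theta=0$. The uniqueness of $E_j$ shows that $\nabla\Phi_j=E_j$.

If $\eps|\phi_j|>2\|f\|_{L^\infty}+1$, the remainder at the origin has absolute value at least $1$. Hence \eqref{e:a} follows from Markov's inequality.
\end{proof}

\begin{lem}
Condition \eqref{e:c} holds.
\end{lem}

\begin{proof}
We first construct an open interval $I\subset(1,2)$ and pairs $(v_k,\bar v_k)$, $1\le k\le d(d+1)/2$, with three properties:
\begin{itemize}
\item they satisfy the equations and bounds of Proposition~\ref{p:conv} for $L^r$, with $\bar v_k$ deterministic and independent of $r$;
\item the matrices $\nabla^2\bar v_k$ form a basis of the symmetric matrices at each point of $I\times B_1$;
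\item the integrals $\iint_{I\times B_3}|v_k-\bar v_k-\phi^r\cdot\nabla\bar v_k|$ are negligible.
\end{itemize}

Under (i), let $f_k$ be the quadratic monomials multiplied by a wide cutoff. Let $(v_k,\bar v_k)$ be the corresponding solutions $(u_\eps,u_\hom)$, with remainders $\cR_\eps^k$. If the cutoff is wide enough, the Hessians form a basis on $[1,2]\times B_1$. The function
\[
t\mapsto\sup_{\eps\le1}\ \sup_{k,\ x\in B_3}\eps^{-\beta}\|\cR_\eps^k(t,x)\|_p
\]
is finite and lower semicontinuous. By Baire's theorem, it is bounded on some open interval $I\subset(1,2)$. Minkowski's inequality and dominated convergence then give the third property.

Under (ii), choose $\xi_k$ with $\xi_k\cdot\bar A\xi_k=1$ such that the matrices $\xi_k\otimes\xi_k$ form a basis. Let $\bar U_k\in C_c^\infty$ equal $e^{\xi_k\cdot x}$ on $B_4$. Then $f_k=(1-\bar L)\bar U_k$ vanishes on $B_4$. We take $v_k=e^tSf_k$, $\bar v_k=e^t\bar U_k$ and $I=(1,2)$.

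Now let $\chi\in C_c^\infty(B_1)$, let $Q$ be a symmetric matrix, and let $\eta\in C_c^\infty(I)$ have integral $1$. We can write $\eta(t)\chi(x)Q=\sum_k\zeta_k\nabla^2\bar v_k$ with $\zeta_k\in C_c^\infty(I\times B_1)$. On $\cG_r$, Proposition~\ref{p:conv}, \eqref{e:lin} and Taylor's formula give
\[
|Q:\langle\tilde\psi^r,\chi\rangle|\les\sum_k\iint_{I\times B_3}|v_k-\bar v_k-\phi^r\cdot\nabla\bar v_k|+\delta_r^2 .
\]
We conclude by Lemma~\ref{l:bad}.
\end{proof}

\begin{lem}
Condition \eqref{e:b} holds.
\end{lem}

\begin{proof}
For $g\in C_c^\infty(\R^d)$, both
\[
Sg-(\bar Sg)(\Phi^r)\qquad\text{and}\qquad S[g(\Phi^r)]-(\bar Sg)(\Phi^r)
\]
are negligible, locally uniformly in space. For the first, this is the hypothesis combined with Lemma~\ref{l:bad}. For the second, we use \eqref{e:path1}, at $t=1$ or integrated against $e^{-t}$. Its right side is negligible by the first part of Proposition~\ref{p:N}, which does not use \eqref{e:b}.

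Let $f\in C_c^\infty(B_1)$ and $F=f(\Phi^r)-f$. By subtraction, $SF$ is negligible locally uniformly. So $\int F\,Sg=\int g\,SF$ is negligible. Outside $B_2$ we have $|F|\les\one_{|\phi^r|>1}$, and this region contributes a negligible amount to $\int F\,Sg$. In $B_2$ we may replace $Sg$ by $(\bar Sg)(\Phi^r)$, because $F$ is bounded. Finally,
\[
F\,(\bar Sg)(\Phi^r)=(\bar Sg)\,\nabla f\cdot\phi^r+O(|\phi^r|\wedge|\phi^r|^2).
\]
It follows that $\int(\bar Sg)\nabla f\cdot\phi^r$ is negligible for all such $f$ and $g$.

Let $g_0,\dots,g_d$ be the functions $1,x_1,\dots,x_d$ multiplied by a wide cutoff, and let $h_k=\bar Sg_k$. The vector fields $V_k=h_0\nabla h_k-h_k\nabla h_0$, $1\le k\le d$, are close to $e_k$ on $B_1$. So for $\chi\in C_c^\infty(B_1)$, we can write $\chi e_j=\sum_kf_kV_k$ with $f_k\in C_c^\infty(B_1)$. Since
\[
f_kV_k=h_0\nabla(f_kh_k)-h_k\nabla(f_kh_0),
\]
the integral $\int\chi\phi_j^r$ is negligible.
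\end{proof}

This completes the proof of Theorem~\ref{t:rate}. By Proposition~\ref{p:one}, it also proves Theorem~\ref{t:main}.

\section{Results for a finite range of dependence}\label{s:fr}

We prove Theorem~\ref{t:fr}. We work on the canonical space of coefficient fields, and write $\cF_\rho$ for the $\sigma$-algebra generated by $a$ in $B_\rho$. The only quantitative input is the following result; see \cite[Theorem~1]{AKM17} and \cite[Corollaries~1 and~2]{GO}.

\begin{thm}[\cite{AKM17,GO}]\label{t:akm}
If $d\ge3$ and $a$ has a finite range of dependence, there is a centered stationary corrector such that $\|\phi\|_{L^2(B_1)}$ has moments of all orders. For all $p<\infty$ and $r\ge1$,
\begin{equation}\label{e:akm}
\Big\|\int\Gamma_{r^2}\nabla\phi\Big\|_p+\Big\|\int\Gamma_{r^2}\,q\Big\|_p\les r^{-d/2}.
\end{equation}
\end{thm}

By \eqref{e:dgn}, $\sup_{B_1}|\phi|$ and $\|\nabla\phi\|_{L^2(B_1)}$ have moments of all orders. Hence $\|H_r\|_p\les r^{-2}$ for every $p$, condition \eqref{e:a} holds, and $r_*$ has moments of all orders. By the Cauchy--Schwarz inequality, \eqref{e:akm} is also true for $r<1$.

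\begin{lem}\label{l:fr}
For all $2\le p<\infty$, $\chi\in C_c^\infty(\R^d)$ and $r\ge1$,
\[
\Big\|\int\chi q^r\Big\|_p+\Big\|\int\chi\phi^r\Big\|_p\les r^{-d/2},\qquad\|\langle\tilde\psi^r,\chi\rangle\|_p\les r^{-d/2}+r^{-2}.
\]
\end{lem}

\begin{proof}
Taylor's formula for the heat semigroup reads
\[
\chi=\sum_{k<d}\frac1{k!}\Gamma_1*(-\bar L)^k\chi+\int_0^1\frac{s^{d-1}}{(d-1)!}\,\Gamma_s*(-\bar L)^d\chi\,ds.
\]
With \eqref{e:akm}, it shows that $\int\chi q^r$ and $\int\chi\,(\nabla\phi)(r\,\cdot)$ are $O(r^{-d/2})$ in $L^p$. The derivative of $\int\chi(y)\phi(ry)\,dy$ with respect to $r$ is $\int\chi(y)\,y\cdot\nabla\phi(ry)\,dy$. Integrating it from $r$ to $\infty$ gives the bound on $\int\chi\phi^r$.

For $\ell\ge1$, let $a'$ be a conditionally independent copy of $a$ given $\cF_{4\ell}$. In this section, primes refer to $a'$. The difference $\phi-\phi'$ is $L$-harmonic in $B_{4\ell}$. By Lemma~\ref{l:BS}, $\|\phi^\ell\|_{-m,4}$ is $O(\ell^{-d/2})$ in $L^p$ for some $m$, and the same holds for $\phi'$. Lemma~\ref{l:weak}, applied to a function independent of time, and \eqref{e:dgn} give
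\begin{equation}\label{e:resample}
\Big\|\sup_{B_{2\ell}}|\phi-\phi'|+\|\nabla\phi-\nabla\phi'\|_{L^2(B_1)}\Big\|_p\les\ell^{1-d/2}.
\end{equation}
Let $Y=\int\theta Z$. The inequalities of Jensen and H\"older yield
\[
\|Y-\E[Y|\cF_{4\ell}]\|_p\le\|Y-Y'\|_p\les\ell^{1-d/2}.
\]
Taking successive differences, we write $Y-\E Y=\sum_{\ell\in\cD}Y_\ell$. Here $Y_\ell$ is centered and $\cF_{4\ell}$-measurable, with $\|Y_\ell\|_p\les\ell^{1-d/2}$.

If $X$ is centered and $\cF_{4\ell}$-measurable, then
\begin{equation}\label{e:mz}
\Big\|\int\chi\,X(r\,\cdot)\Big\|_p\les(1\wedge\ell/r)^{d/2}\|X\|_p.
\end{equation}
Indeed, for $\ell\le r$, split space into cubes of side $\ell/r$. Their contributions fall into a bounded number of independent families, to which the Marcinkiewicz--Zygmund inequality applies.

Summing \eqref{e:mz} over $\ell$ and using $\int\nabla\chi=0$, we get $\|\int\nabla\chi\cdot Y(r\,\cdot)\|_p\les r^{1-d/2}$. As a field, $Y=\theta*Z$. So replacing $Y$ by $Z$ costs $O(1/r)$. We conclude by \eqref{e:Z}.
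\end{proof}

The lemma verifies condition (iii) of Theorem~\ref{t:rate} for every $p$, with the announced values of $\beta$. Since $p$ can be taken large, the uniform and almost sure bounds follow as well. Only the $L^2$ bounds for $d\ge4$ remain.

\begin{proof}[End of the proof of Theorem~\ref{t:fr}]
Let $d\ge4$. By stationarity we may take $x=0$. Constants may now depend on $t$, and we may assume $T=t/\eps^2\ge2$. By Lemmas~\ref{l:fr} and~\ref{l:BS} and by \eqref{e:E2}, for $m$ large enough,
\begin{equation}\label{e:N2}
\big\|N_r+\one_{\cG_r}\|\phi^r\|_{-m}\big\|_4\les r^{-2}.
\end{equation}

\emph{Step 1: reduction.} Let $\Psi_T=\int_0^TP_s\psi(0)\,ds$. Taking $F(y)=y\otimes y$ in \eqref{e:ito}, we find for every $s>0$
\begin{equation}\label{e:Psi}
2\Psi_s=P_s[\Phi\otimes\Phi](0)-\phi\otimes\phi-2s\bar A,\qquad|\Psi_s|\les r_*^2+s.
\end{equation}
We repeat the proof of \eqref{e:path1} for $\Theta(s)-\eps^2\nabla^2u_\hom(t,0):\Psi_s$. By \eqref{e:small} and \eqref{e:Psi}, the times $s\le r_*^2$ contribute $O(\eps^2r_*^2)$. At scale $r\ge r_*$, we use \eqref{e:dTheta} and Lemma~\ref{l:scale} with a constant multiple of
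\[
G_s(y)=(\eps r)^{-1}\big(\nabla^2u_\hom(t-\eps^2r^2s,\eps ry)-\nabla^2u_\hom(t,0)\big)\one_{r^2s\le T}.
\]
The contribution is $\les(\eps r)^3M_r(0)$. By \eqref{e:N2}, the sum over $r\le\sqrt T$ is $O(\eps^2)$ in $L^2$. Together with \eqref{e:path2}, this gives
\begin{equation}\label{e:red}
\|\cR_\eps(t,0)\|_2\les\eps^2(1+\|\Psi_T\|_2).
\end{equation}

\emph{Step 2: the case $d=4$.} The formula $\mathsf P_sX=P_s[X(\cdot)](0)$ defines the semigroup of the environment seen from the particle. It is a self-adjoint contraction semigroup on $L^2(\Omega)$. Let $\nu$ be the sum of the spectral measures of the entries of $\mathsf P_1\psi\in L^2$. Then
\begin{equation}\label{e:spec}
\|\Psi_T-\Psi_1\|_2^2\le\int_{[0,\infty)}(T\wedge\lambda^{-1})^2\,\nu(d\lambda).
\end{equation}
For $r\in\cD$, consider the centered random matrix
\[
X_r=\int_1^4\mathsf P_{r^2s}\psi\,ds=r^{-2}(\Psi_{4r^2}-\Psi_{r^2}).
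\]
Lemma~\ref{l:scale} and \eqref{e:Psi} give $|X_r|\les M_r(0)+r^{-2}r_*^2$, so $\|X_r\|_4\les r^{-2}$. By the spectral theorem,
\begin{equation}\label{e:nu}
\nu([0,R^{-2}])\les\|\mathsf P_{R^2}X_r\|_2^2\qquad(R\ge r).
\end{equation}
The choice $R=r$ gives $\nu([0,\lambda])\les\lambda^2$. Then \eqref{e:spec} implies $\|\Psi_T\|_2^2\les\log T$, and \eqref{e:red} settles this case.

\emph{Step 3: the case $d\ge5$.} Let $r\le\ell\le R$ and $\bar X=\E[X_r|\cF_{4\ell}]$. The heat kernels of $a$ and $a'$ both dominate their common Dirichlet kernel in $B_{2\ell}$. By \eqref{e:aron} and the maximum principle, this kernel, started at $0$, has mass at least $1-Ce^{-c\ell^2/r^2}$ at times $s\le4r^2$. We use \eqref{e:resample} on the common part of the kernels, and the Cauchy--Schwarz inequality on the rest. By \eqref{e:Psi}, we obtain
\[
\|X_r-\bar X\|_2\le\|X_r-X_r'\|_2\les\ell^{1-d/2}r^{-1}+e^{-c\ell^2/r^2}.
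\]
Next we insert the partition of unity at scale $R$ in $\mathsf P_{R^2}\bar X$. At good points we use \eqref{e:loc2}, and at bad points only \eqref{e:aron}. By \eqref{e:mz}, Lemma~\ref{l:BS} and \eqref{e:N2}, for $m$ large enough,
\[
\|\mathsf P_{R^2}\bar X\|_2\les\big\|\|\bar X(R\,\cdot)\|_{-m}\big\|_2+\|N_R^{1/2}\|_4\|\bar X\|_4\les r^{-2}\big((\ell/R)^{d/2}+R^{-1}\big).
\]
Choose $\ell=R^{0.9}$ and $r$ comparable to $R^{0.89}$. As $d\ge5$, the last two displays give $\|\mathsf P_{R^2}X_r\|_2\les R^{-2.03}$. By \eqref{e:nu}, $\nu([0,\lambda])\les\lambda^{2.03}$, and so $\int\lambda^{-2}\,\nu(d\lambda)<\infty$. Now \eqref{e:spec} shows that $\|\Psi_T\|_2\les1$, and we conclude by \eqref{e:red}.
\end{proof}

\section{Results for almost periodic coefficients}\label{s:ex}

We end with a family of smooth media in which the criterion can be read off explicitly.

Let $d\ge2$, and let $\Omega$ be the product of countably many circles $\R/2\pi\Z$, with Haar measure. Choose rationally independent numbers $\lambda_n\in[2^{-n},2^{1-n}]$, $n\ge1$. The action $\tau_y\omega=(\omega_n+\lambda_ny_1)_n$ is ergodic. For $0\le b_n\le2^{-n}$, set
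\[
a(\omega)=2\,\mathrm{Id}+b(\omega)\,e_2\otimes e_2,\qquad b(\omega)=\sum_{n\ge1}b_n\cos\omega_n .
\]
The columns of $a$ are divergence-free. Hence $\phi=0$, $\bar A=2\,\mathrm{Id}$, and $q=\tilde\psi=b\,e_2\otimes e_2$. For every $p\ge1$,
\[
\frac12\sup_nb_n|\hat\chi(r\lambda_ne_1)|\le\Big\|\int\chi q^r\Big\|_p\le\sum_nb_n|\hat\chi(r\lambda_ne_1)|.
\]
The lower bound is obtained by taking a Fourier coefficient in $\omega_n$. By Theorem~\ref{t:rate}, the remainder is $\cO(\eps^\beta)$ for all data if and only if $b_n=\cO(2^{-\beta n})$. This has three consequences.
\begin{enumerate}
\item For $b_n=2^{-n}$, the expansion \eqref{e:exp} fails in $L^1$, although the corrector is stationary and bounded.
\item For $b_n=2^{-n}n^{-1/2}$, the expansion holds in every $L^p$. Yet $q$ is not the divergence of a square integrable stationary field, since $\sum_n(b_n/\lambda_n)^2=\infty$.
\item For $b_n=2^{-\beta n}$ with $1<\beta<2$, the remainder is $O(\eps^\beta)$, and this cannot be improved to $o(\eps^\beta)$. So every exponent in Theorem~\ref{t:rate} occurs.
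\end{enumerate}

\appendix

\section{Two lemmas on weak norms}

\begin{lem}\label{l:weak}
Let $k\ge0$ and $w\in L^2(\frac12,4;H^1(B_4))$. Suppose that for almost every $s$,
\[
\|(\partial_s-L)w(s)\|_{H^{-1}(B_4)}+\|w(s)\|_{-k,4}\le D.
\]
Then $\sup_{1\le s\le4}\|w(s)\|_{L^2(B_3)}+\|\nabla w\|_{L^2((1,4)\times B_3)}\le C(d,\Lambda,k)\,D$.
\end{lem}

\begin{proof}
For $0\le\rho\le\frac14$, let $Q_\rho=(1-\rho,4)\times B_{3+\rho}$ and
\[
F(\rho)=\sup_{1-\rho\le s\le4}\|w(s)\|_{L^2(B_{3+\rho})}^2+\iint_{Q_\rho}|\nabla w|^2 .
\]
This function is bounded. For $\rho+2h\le\frac14$, the Caccioppoli inequality gives
\[
F(\rho)\les h^{-2}\iint_{Q_{\rho+h}}w^2+D^2.
\]
Comparing $w$ with its spatial mollification at scale $\kappa h$, where $0<\kappa\le1$, we get
\[
\iint_{Q_{\rho+h}}w^2\les(\kappa h)^2F(\rho+2h)+(\kappa h)^{-2(k+d)}D^2.
\]
Let $n=2(k+d+1)$, and fix $\kappa$ so small that $F(\rho)\le2^{-n-1}F(\rho+2h)+Ch^{-n}D^2$. Iterating from $\rho=0$ with $h=2^{-j-4}$, $j\ge0$, gives $F(0)\les D^2$.
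\end{proof}

\begin{lem}\label{l:BS}
Let $(g_r)_{r\ge1}$ be random distributions such that each map $\chi\mapsto\langle g_r,\chi\rangle$ is continuous from $C_c^\infty(B_{3\rho})$ to $L^p(\Omega)$. Suppose that $\sup_r\|\langle g_r,\chi\rangle\|_p<\infty$ for every such $\chi$. Then, for all large $m$, the norms $\|g_r\|_{-m,\rho}$ are bounded in $L^p(\Omega)$. If moreover $\|\langle g_r,\chi\rangle\|_p\to0$ for every $\chi$, then they tend to $0$ in $L^p(\Omega)$.
\end{lem}

\begin{proof}
By the Banach--Steinhaus theorem, there are $k$ and $C$ such that $\|\langle g_r,\chi\rangle\|_p\le C\|\chi\|_{C^k}$ for all $r$ and all $\chi\in C_c^\infty(B_{2\rho})$. Let $\eta\in C_c^\infty(B_{2\rho})$ equal $1$ on $B_\rho$, and set $\eta_n(y)=\eta(y)e^{i\pi n\cdot y/(2\rho)}$ for $n\in\Z^d$. Expanding test functions in Fourier series on $(-2\rho,2\rho)^d$ gives
\[
\|g_r\|_{-m,\rho}\les\sum_{n\in\Z^d}(1+|n|)^{-m}|\langle g_r,\eta_n\rangle|.
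\]
For $m>k+d$, the series converges in $L^p(\Omega)$, uniformly in $r$. Both claims follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM16} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat, Mesoscopic higher regularity and subadditivity in elliptic homogenization, \emph{Comm. Math. Phys.} \textbf{347} (2016).

\bibitem{AKM17} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat, The additive structure of elliptic homogenization, \emph{Invent. Math.} \textbf{208} (2017).

\bibitem{AKM19} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat, \emph{Quantitative stochastic homogenization and large-scale regularity}, Springer, 2019.

\bibitem{AS} S.~Armstrong and C.~Smart, Quantitative stochastic homogenization of convex integral functionals, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{49} (2016).

\bibitem{Ar} D.~G.~Aronson, Bounds for the fundamental solution of a parabolic equation, \emph{Bull. Amer. Math. Soc.} \textbf{73} (1967).

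\bibitem{BFFO} P.~Bella, B.~Fehrman, J.~Fischer and F.~Otto, Stochastic homogenization of linear elliptic equations: higher-order error estimates in weak norms via second-order correctors, \emph{SIAM J. Math. Anal.} \textbf{49} (2017).

\bibitem{BGO} P.~Bella, A.~Giunti and F.~Otto, Quantitative stochastic homogenization: local control of homogenization error through corrector, in \emph{Mathematics and materials}, IAS/Park City Math. Ser. \textbf{23}, 2017.

\bibitem{DO} M.~Duerinckx and F.~Otto, Higher-order pathwise theory of fluctuations in stochastic homogenization, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{8} (2020).

\bibitem{GNO} A.~Gloria, S.~Neukamm and F.~Otto, Quantitative estimates in stochastic homogenization for correlated coefficient fields, \emph{Anal. PDE} \textbf{14} (2021).

\bibitem{GO} A.~Gloria and F.~Otto, The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations, arXiv:1510.08290.

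\bibitem{Gu} Y.~Gu, High order correctors and two-scale expansions in stochastic homogenization, \emph{Probab. Theory Related Fields} \textbf{169} (2017).

\bibitem{GM} Y.~Gu and J.-C.~Mourrat, Pointwise two-scale expansion for parabolic equations with random coefficients, \emph{Probab. Theory Related Fields} \textbf{166} (2016); arXiv:1410.2157.

\bibitem{HL} Q.~Han and F.~Lin, \emph{Elliptic partial differential equations}, Courant Lecture Notes \textbf{1}, 1997.

\bibitem{KV} C.~Kipnis and S.~R.~S.~Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, \emph{Comm. Math. Phys.} \textbf{104} (1986).

\bibitem{Ko} S.~M.~Kozlov, The averaging of random operators, \emph{Mat. Sb.} \textbf{109} (1979).

\bibitem{Mo} J.-C.~Mourrat, Variance decay for functionals of the environment viewed by the particle, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{47} (2011).

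\bibitem{OZ} H.~Owhadi and L.~Zhang, Metric-based upscaling, \emph{Comm. Pure Appl. Math.} \textbf{60} (2007).

\bibitem{PV} G.~C.~Papanicolaou and S.~R.~S.~Varadhan, Boundary value problems with rapidly oscillating random coefficients, in \emph{Random fields (Esztergom, 1979)}, North-Holland, 1981.

\end{thebibliography}

\end{document}
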